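\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemmaAone}{Lemma A1}
\newtheorem*{lemmaAtwo}{Lemma A2}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Strong solvability for form-bounded drifts]{The threshold of strong solvability for SDEs and particle systems with form-bounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the critical form-bound for strong solvability of SDEs with singular drift in $\R^d$ has exact order $1/d$. Below a threshold of this order, systems of $N$ particles with arbitrary form-bounded interactions are strongly well-posed for every $N$ and every initial configuration. In the mean-field case their trajectories converge to those of the McKean--Vlasov equation at the rate $N^{-1/2}$.
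\end{abstract}

\maketitle

\textbf{1.~}This paper is about strong solutions, for every initial point, of the stochastic differential equation (SDE)
\begin{equation}
\label{I}
\tag{$I$}
X(t)=x-\int_0^t b(s,X(s))ds+\sqrt2\,W(t),\qquad x\in\R^d,\quad d\ge3,
\end{equation}
and of the system of $N$ interacting particles in $\R^d$
\begin{equation}
\label{P}
\tag{$P$}
X^i(t)=x^i-\int_0^t B^i(s,X(s))ds+\sqrt2\,W^i(t),\qquad 1\le i\le N,
\end{equation}
$$
B^i(t,x):=\sum_{j=0}^N w_{ij}K_{ij}(t,x^i-x^j),\qquad x^0:=0 .
$$
The $W^i$ are independent Brownian motions. The term $j=0$ is an external drift, so \eqref{I} is the case $N=1$ of \eqref{P}. Our hypotheses are:

\smallskip

1) The Borel vector fields $b,K_{ij}:[0,\infty[\times\R^d\to\R^d$ belong to the class $\F_\delta$ of form-bounded fields. Here $b\in\F_\delta$ means that, for a.e.\,$t$,
$$
\int|b(t,x)|^2\varphi^2dx\le\delta\int\big(|\nabla\varphi|^2+\lambda\varphi^2\big)dx,\qquad\varphi\in W^{1,2}(\R^d).
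$$
The constant $\lambda\ge0$ is fixed throughout.

\smallskip

2) $w_{ij}\ge0$, $w_{ii}=0$ and $\sum_{j=0}^Nw_{ij}\le1$ for every $i$.

\smallskip

Fields in $L^d+L^\infty$ satisfy 1) with any $\delta>0$, if $\lambda$ is large enough. By Hardy's inequality, every field with $|b(t,x)|\le\sqrt\delta\,\frac{d-2}{2}|x|^{-1}$ satisfies 1) with $\lambda=0$. The form-bound $\delta$ is invariant under the parabolic scaling, and its size decides whether the equation can be solved. For example, if $b(x)=\sqrt\delta\,\frac{d-2}{2}|x|^{-2}x$ and $\sqrt\delta\ge\frac{2d}{d-2}$, then no weak solution starts at the origin, see \cite{KiS1}.

Kinzebulatov and Sem\"enov \cite{KiS1} constructed weak solutions for $b\in\F_\delta$, allowing also a discontinuous dispersion matrix. For \eqref{I} their condition is $\delta<1\wedge(\frac2{d-2})^2$. They later replaced it by the dimension-free condition $\delta<4$ \cite{KiS2,KiS3}. This matters for particle systems: the drift $B$ of \eqref{P} has form-bound $\delta$ on $\R^{dN}$, so weak solutions exist under a condition that does not deteriorate as $N\to\infty$ \cite{Ki}.

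The theory of strong solutions has not made the same step. After Veretennikov \cite{V} and Krylov--R\"ockner \cite{KR}, drifts of critical order were treated in \cite{BFGM} for a.e.\,initial point, and by Krylov \cite{Kr} and R\"ockner--Zhao \cite{RZ} for every initial point. For $b\in\F_\delta$, strong existence and conditional uniqueness are proved in \cite{KiM,BK,LZ}, provided that $\delta$ is below a constant depending on the dimension. These proofs use gradient bounds in $L^q$, $q>d$. The statements in \cite{KiM,BK} involve an exponent $d<q<\delta^{-1/2}$, so they need $\delta=O(d^{-2})$ for \eqref{I} and $\delta=O((dN)^{-2})$ for \eqref{P}. In the negative direction, Hess-Childs and Rowan \cite{HR} found distributional drifts for which a unique weak solution is not strong. Luo and Zhao \cite{LZ} found such a drift in $L^\infty_tL^d_x$; it is time-dependent and has large norm.

Two questions remain. Is there a dimension-free condition on $\delta$ for strong solvability, as there is for weak solvability? Can critical interactions of a fixed strength be handled for all $N$? We answer the first question in the negative and the second in the affirmative. The critical form-bound for \eqref{I} has order $1/d$ (Theorems \ref{thm1} and \ref{thm2}). For \eqref{P} the same bound suffices, where $d$ is the dimension of \emph{one} particle. Thus, for drifts with $|b(x)|\le c|x|^{-1}$, weak solutions exist up to $c$ of order $d$, while strong solutions are guaranteed only up to $c$ of order $\sqrt d$.

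Our estimates are uniform in $N$, and they also give pathwise propagation of chaos at the rate $N^{-1/2}$ (Theorem \ref{thm3}). This rate is classical for Lipschitz kernels \cite{Sz}, and is known for bounded kernels \cite{HRZ} and for classes of subcritical kernels \cite{GLM}. At the critical order, the quantitative results known to us estimate the laws of the particles, and use either the structure of the kernel or the regularity of the limiting density, see \cite{JW,BJW,BDJ}. Theorem \ref{thm3} restricts only the size of the kernel and admits any initial law.

\medskip

\textbf{2.~}We fix some terminology. Except in Theorem \ref{thm2}, we assume that
\begin{equation}
\label{cond}
\eps:=\sqrt{\delta d}\le10^{-3},\qquad 0<T<\infty,\qquad \lambda T\le d/4 .
\end{equation}
If $\lambda=0$, then $T$ is arbitrary.

A weak solution of \eqref{P} is a continuous adapted process, on a filtered space carrying a Brownian motion $W$, such that $\int_0^T|B(r,X(r))|dr<\infty$ and \eqref{P} holds a.s. It is strong if it is adapted to the completed filtration of $W$ and of the initial value. Uniqueness will be proved among the solutions such that
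\begin{equation}
\label{E}
\tag{$E$}
\int_s^T|B(r,X(r))|^2dr<\infty\quad\text{a.s., for every }s>0 .
\end{equation}
This is the condition used in \cite{KR}, with a neighbourhood of the initial time removed. It cannot be imposed with $s=0$, already for the drift $c|x|^{-2}x$ and the initial point $0$.

The class $\F_\delta$ is convex and invariant under translations and under $x\mapsto-x$. The difference of two of its elements is in $\F_{4\delta}$. Testing 1) with a cutoff function shows that
\begin{equation}
\label{uloc}
\int_{|x-z|<1}|b(t,x)|^2dx\le C(d,\delta,\lambda)\qquad\text{for all $z$ and a.e.\,$t$}.
\end{equation}
Hence the space-time mollifications of $b\in\F_\delta$ (extended by zero to $t<0$) are in $\F_\delta\cap C_b^\infty$ and converge to $b$ in $L^2_{\loc}=L^2_{\loc}([0,\infty[\times\R^d)$. We call a system \eqref{P} \emph{regular} if it satisfies 1), 2) and all $K_{ij}\in C_b^\infty$. Replacing $K_{ij}$ by $K_{ij}(t,\cdot+x^i-x^j)$ moves the initial point to $x=0$ and preserves 1).

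Let $\gamma_t(x):=(4\pi t)^{-dN/2}e^{-|x|^2/4t}$, $x\in\R^{dN}$. For scalar or tensor valued functions considered at time $t$ we write
$$
\langle f,g\rangle:=\int f\cdot g\,\gamma_t\,dx,\qquad\|f\|^2:=\langle f,f\rangle,\qquad[f]_i^2:=\|f\|^2+t\|\nabla_if\|^2,
$$
where $\nabla_i$ is the gradient in $x^i\in\R^d$, and tensors carry the Hilbert--Schmidt norm. For $S\subset\{1,\dots,N\}$, let $f_S$ be the average of $f$ with respect to $\gamma_t$ over the variables $x^i$, $i\notin S$. We abbreviate $S\cup j:=S\cup\{j\}$ and $S\setminus i:=S\setminus\{i\}$, with the convention $S\cup0:=S$. The Gaussian Poincar\'e inequality reads
\begin{equation}
\label{poinc}
\|f_S\|^2\le\|f_{S\setminus i}\|^2+2t\|\nabla_if_S\|^2,\qquad i\in S .
\end{equation}

\medskip

\textbf{3.~}Here are our results.

\begin{theorem}[Strong well-posedness]
\label{thm1}
Let $d\ge3$ and $N\ge1$. Assume {\rm 1), 2)} with
$$\delta\le\frac{10^{-6}}d,$$
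and let $\lambda T\le d/4$. Then, for every $x\in\R^{dN}$:

\smallskip

{\rm(\textit{i})} The system \eqref{P} has a strong solution $X$ on $[0,T]$ that satisfies \eqref{E}.

\smallskip

{\rm(\textit{ii})} Every weak solution satisfying \eqref{E} is the same functional of its Brownian motion as $X$. In particular, pathwise uniqueness and uniqueness in law hold in this class.

\smallskip

{\rm(\textit{iii})} If $x_n\to x$, $K_{n,ij}\in\F_\delta$ and $K_{n,ij}\to K_{ij}$ in $L^2_{\loc}$, then the corresponding solutions satisfy $\E\sup_{t\le T}|X_n(t)-X(t)|\to0$.
\end{theorem}

\begin{remark}
\label{rem1}
By conditioning, the theorem applies to a random initial value independent of $W$. Since $T$ does not depend on the initial point or the initial time, we can restart the solution at the times $T/2,T,3T/2,\dots$ By (\textit{ii}), consecutive pieces agree where they overlap. So (\textit{i}) and (\textit{ii}) hold on $[0,\infty[$ for every $\lambda$.
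\end{remark}

The order $1/d$ cannot be improved, even for time-independent drifts with one singular point. In the plane $\R^2=\R^2\times\{0\}\subset\R^d$ put
$$
e_a:=\big(\cos\tfrac{a\pi}4,\sin\tfrac{a\pi}4\big),\qquad e_a^\perp:=\big(-\sin\tfrac{a\pi}4,\cos\tfrac{a\pi}4\big),\qquad a=1,2,3,4 .
$$

\begin{theorem}[No strong solution]
\label{thm2}
There are absolute constants $\omega$ and $d_0$ with the following property. For $d\ge d_0$, let
\begin{equation}
\label{example}
b(x):=-\frac{4\sqrt d}{|x|}\sum_{a=1}^4\sin\Big(\omega\sqrt d\,\frac{e_a\cdot x}{|x|}\Big)e_a^\perp,\qquad b(0):=0 .
\end{equation}
Then $|b(x)|^2\le128\,d\,|x|^{-2}$, so $b\in\F_\delta$ with $\delta=\frac{512\,d}{(d-2)^2}$ and $\lambda=0$. For the SDE \eqref{I} with $x=0$:

\smallskip

{\rm(\textit{i})} A weak solution exists. All weak solutions satisfy \eqref{E} and have the same law.

\smallskip

{\rm(\textit{ii})} There are two solutions $X$, $X'$ with the same Brownian motion such that $X(1)\ne X'(1)$ a.s.

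\smallskip

{\rm(\textit{iii})} There is no strong solution.
\end{theorem}

Let $\delta_*(d)$ be the supremum of those $\delta$ for which \eqref{I} has a strong solution for every $b\in\F_\delta$ and every $x\in\R^d$. The two theorems, together with the attracting drift from paragraph \textbf{1} for $3\le d<d_0$, give

\begin{corollary*}
There is an absolute constant $C$ such that $10^{-6}\le d\,\delta_*(d)\le C$ for all $d\ge3$.
\end{corollary*}

Next, consider the mean-field system, in which $w_{i0}=0$, and $w_{ij}=1/N$, $K_{ij}=K$ for $1\le i\ne j\le N$. Let the initial values $\xi^1,\xi^2,\dots$ be i.i.d.\,and independent of the Brownian motions. The expected limit is the McKean--Vlasov equation
\begin{equation}
\label{MV}
\tag{$M$}
Y^i(t)=\xi^i-\int_0^t\big(K(s)*\mu(s)\big)(Y^i(s))ds+\sqrt2\,W^i(t),\qquad\mu(s):={\rm Law}\,Y^i(s).
\end{equation}

\begin{theorem}[Mean-field limit]
\label{thm3}
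Let $K\in\F_\delta$, $\delta\le10^{-6}/d$ and $\lambda T\le d/4$. For every law of $\xi^1$, equation \eqref{MV} has a strong solution on $[0,T]$, unique among the weak solutions that satisfy \eqref{E} with $B=K*\mu$. Moreover,
$$
\E|X^i(t)-Y^i(t)|\le C\,d\,\sqrt{\frac tN},\qquad 0\le t\le T,\quad N\ge2,
$$
with an absolute constant $C$. If $\lambda=0$, this holds for all $t\ge0$.
\end{theorem}

We do not find the best constants in the Corollary, and we treat only additive noise. For $\lambda>0$, Theorem \ref{thm3} is local in time.

Theorems \ref{thm1} and \ref{thm3} rest on the next two a priori estimates.

\begin{lemmaAone}
Let $X$ solve a regular system with $X(0)=0$, and let $h(t)\gamma_t$ be the density of $X(t)$. Then, for $0<t\le T$,
\begin{equation}
\label{A11}
\|h_S(t)\|^2\le2^{|S|},\qquad S\subset\{1,\dots,N\}.
\end{equation}
Furthermore, for $f\in\F_{4\delta}$, $1\le i\le N$, $0\le j\le N$, $j\ne i$,
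\begin{equation}
\label{A12}
\int_{t/2}^t\E|f(r,X^i(r)-X^j(r))|^2dr\le C\Big(\int_{t/2}^t\|f(r,x^i-x^j)\|^2dr\Big)^{\frac12}\le C,
\end{equation}
where $X^0:=0$ and $C$ is an absolute constant.
\end{lemmaAone}

Put $w:=(w_{ij})_{i,j=1}^N$ and $G:=\sum_{n\ge0}2^{-n}w^n$. By 2), the row sums of $G$ are at most $2$.

\begin{lemmaAtwo}
Let $\phi_{s,t}$ be the stochastic flow of a regular system with weights $w_{ij}$. Let $Y$ solve another regular system, possibly with different weights and kernels, driven by the same $W$ and started at any point. Then
$$
\big(\E|\nabla_j\phi^k_{s,t}(Y(s))|^2\big)^{\frac12}\le2d\,G_{kj}\Big(\frac ts\Big)^{\frac18},\qquad0<s\le t\le T,\quad1\le j,k\le N .
$$
\end{lemmaAtwo}

The bound in Lemma A2 blows up as $s\downarrow0$, but more slowly than $s^{-1/2}$, and this is all that strong solvability requires. We can therefore work in $L^2$ with a Gaussian weight and avoid the Sobolev embedding. Estimating all marginals at once makes the constants independent of $N$.

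\begin{remark}
Several tools come from earlier work. Closed parabolic systems for moments of derivatives are used in \cite{BFGM,LZ}. Estimates along the hierarchy of marginals are used in \cite{L,BJS}, and for non-exchangeable systems in \cite{LYZ}; here the hierarchy is applied to the linearized flow. The matrix $G$ is of the kind familiar from Dobrushin's comparison theorem. The idea that a positive Lyapunov exponent in self-similar variables excludes strong solutions is due to Luo and Zhao \cite{LZ}. Our proof of Theorem \ref{thm2} replaces their use of SRB measures by an explicit Lyapunov function. It is built with the perturbed test function method \cite{PSV} and a negative power of the distance, as in \cite{BS}.
\end{remark}

\section{Proofs of Lemmas A1 and A2}

In this section all systems are regular and $0<t\le T$. We write $K_{ij}$ for $K_{ij}(t,x^i-x^j)$, and $\nabla K_{ij}$ for its Jacobi matrix in $x^i$. The densities that occur below solve parabolic systems with principal part $\partial_t-\Delta$ and coefficients in $C_b^\infty$. By the classical bounds on the fundamental solution, they are $O(e^{-|x|^2/5t})$ together with their derivatives, locally uniformly in $t>0$. So all norms below are finite and all integrations by parts are legitimate.

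\begin{claim}
\label{cl1}
Let $j\ne i$. Then
\begin{equation}
\label{gfb}
\sqrt t\,\big\||K_{ij}|f\big\|\le\eps[f]_i,\qquad\text{and, if $j\ne0$,}\qquad\sqrt t\,\big\||K_{ij}|f\big\|\le\eps[f]_j .
\end{equation}
For functions $\Phi,\Psi$ with values in $d\times d$ matrices,
\begin{equation}
\label{bil}
t\,|\langle\Psi,(\nabla K_{ij})\Phi\rangle|\le2\eps[\Psi]_i[\Phi]_i .
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl1}]
An integration by parts gives
$$
\int|\nabla_i(f\sqrt{\gamma_t})|^2dx=\|\nabla_if\|^2+\frac d{4t}\|f\|^2-\frac1{16t^2}\big\||x^i|f\big\|^2 .
$$
We apply 1) in the variable $x^i$ to the components of $f\sqrt{\gamma_t}$. By \eqref{cond},
$$
t\big\||K_{ij}|f\big\|^2\le\delta t\|\nabla_if\|^2+\delta\big(\tfrac d4+\lambda t\big)\|f\|^2\le\eps^2[f]_i^2 .
$$
The same argument works in the variable $x^j$. This proves \eqref{gfb}.

Let $\partial_b$ be the derivative in the $b$-th coordinate of $x^i$. Its adjoint is $\partial_b^*=-\partial_b+x^i_b/2t$, and $\partial_a\partial_b^*-\partial_b^*\partial_a=\mathbf 1_{a=b}/2t$. Hence the vector $D$ with components $D_c:=\sum_b\partial_b^*\Phi_{bc}$ satisfies
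$$
\|D\|^2=\frac1{2t}\|\Phi\|^2+\sum_{a,b,c}\langle\partial_a\Phi_{bc},\partial_b\Phi_{ac}\rangle\le\frac1t[\Phi]_i^2 .
$$
It is essential that $d$ does not enter this bound. With $K=K_{ij}$,
$$
\langle\Psi,(\nabla K)\Phi\rangle=\sum_{a,b,c}\langle\partial_bK_a,\Psi_{ac}\Phi_{bc}\rangle=\sum_{a,c}\langle K_a\Psi_{ac},D_c\rangle-\sum_{a,b,c}\langle K_a\Phi_{bc},\partial_b\Psi_{ac}\rangle .
$$
The absolute value of the right-hand side is at most $\||K|\Psi\|\|D\|+\||K|\Phi\|\|\nabla_i\Psi\|$. Now \eqref{gfb} gives \eqref{bil}.
\end{proof}

\begin{claim}
\label{cl2}
Let $\varrho=f\gamma_t$ be a scalar or matrix valued solution of
$$\partial_t\varrho=\Delta\varrho+\sum_i\dv_i(B^i\varrho)+g\gamma_t .$$
Then, for every $S$,
\begin{equation}
\label{princ}
\tag{$\bullet$}
\frac t2\frac d{dt}\|f_S\|^2+t\|\nabla f_S\|^2\le\frac{3\eps}2t\|\nabla f_S\|^2+\frac\eps2\sum_{i\in S}\sum_{j=0}^Nw_{ij}\|f_{S\cup j}\|^2+t\langle f_S,g\rangle .
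\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl2}]
We integrate the equation over $x^i$, $i\notin S$, and test the result with $f_S$. Since $\partial_t\gamma_t=\Delta\gamma_t$, we obtain
$$
\frac12\frac d{dt}\|f_S\|^2+\|\nabla f_S\|^2=-\sum_{i\in S}\sum_jw_{ij}\langle\nabla_if_S,K_{ij}\otimes f_{S\cup j}\rangle+\langle f_S,g\rangle .
$$
Put $\alpha:=\sqrt t\,\|\nabla_if_S\|$. If $S\cup j=S$, we apply the first inequality in \eqref{gfb} to $f_S$. Otherwise we apply the second one to $\nabla_if_S$, which does not depend on $x^j$. In both cases
$$
t|\langle\nabla_if_S,K_{ij}\otimes f_{S\cup j}\rangle|\le\eps\alpha\big(\alpha+\|f_{S\cup j}\|\big)\le\frac{3\eps}2\alpha^2+\frac\eps2\|f_{S\cup j}\|^2 .
$$
It remains to sum in $i,j$, using 2).
\end{proof}

\begin{proof}[Proof of Lemma A1]
Put $H_S:=\|h_S\|^2$, so that $H_\varnothing=1$. By \eqref{princ} with $g=0$,
\begin{equation}
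\label{HS}
tH_S'\le-t\|\nabla h_S\|^2+\eps|S|\max_jH_{S\cup j}.
\end{equation}
By Girsanov's theorem and Jensen's inequality, $H_S(t)\le\exp(t\|B\|^2_\infty/2)$. Thus $H_S(t)<2^{|S|}$ for all $S\ne\varnothing$ if $t$ is small. Suppose that there is a first time $t\le T$ at which $H_S(t)=2^p$ for some $S$ with $p:=|S|\ge1$. Then $H_S'(t)\ge0$. On the other hand, \eqref{poinc} gives
$$
t\|\nabla h_S\|^2\ge\frac12\sum_{i\in S}(H_S-H_{S\setminus i})\ge p\,2^{p-2},
$$
so $tH'_S(t)\le-p\,2^{p-2}+\eps p\,2^{p+1}<0$ by \eqref{HS}. This contradiction proves \eqref{A11}.

Let $S:=\{i\}\cup j$. We divide \eqref{HS} by $t$, integrate, and use \eqref{A11}. This gives $\int_{t/2}^t[h_S]_i^2\frac{dr}r\le C$. The proof of \eqref{gfb} applies to $f=f(r,x^i-x^j)$ for a.e.\,$r$, with $2\eps$ in place of $\eps$. Therefore $\|f\|\le2\eps r^{-1/2}$ and
$$
\E|f(r,X^i(r)-X^j(r))|^2=\langle|f|,|f|h_S\rangle\le2\eps\|f\|\,r^{-\frac12}[h_S]_i .
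$$
The Cauchy--Schwarz inequality in $r$ now gives \eqref{A12}.
\end{proof}

\begin{proof}[Proof of Lemma A2]
We translate the kernels of both systems so that $Y(0)=0$. Fix $s<t$. Let $v\in\R^{dN}$ and $q_1,\dots,q_N>0$, $q_0:=0$, satisfy
\begin{equation}
\label{q}
|v^k|\le q_k,\qquad\sum_jw_{kj}q_j\le2q_k,\qquad1\le k\le N .
\end{equation}
For $r\in[s,t]$ put $Z(r):=\phi_{s,r}(Y(s))$ and $V(r):=\nabla\phi_{s,r}(Y(s))v$. Then
$$
\frac d{dr}V^k=-\sum_jw_{kj}\nabla K_{kj}(r,Z^k-Z^j)(V^k-V^j),\qquad Z^0=V^0:=0 .
$$
Define matrix valued functions $M^{kl}$, $1\le k,l\le N$, by
$$
\E\big[V^k(r)\otimes V^l(r);\,Z(r)\in dx\big]=q_kq_l\,M^{kl}(r,x)\gamma_r(x)dx .
$$
By It\^o's formula, $M^{kl}\gamma_r$ solves the equation of Claim \ref{cl2} with
$$
g=-\sum_jw_{kj}\nabla K_{kj}\Big(M^{kl}-\frac{q_j}{q_k}M^{jl}\Big)-\sum_jw_{lj}\Big(M^{kl}-\frac{q_j}{q_l}M^{kj}\Big)(\nabla K_{lj})^\intercal ,
$$
where the terms containing $q_0$ are absent. By \eqref{A11} for $Y$, and by \eqref{q}, $\|M^{kl}_S(s)\|^2\le2^{|S|}$.

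Let $d\nu:=(s/r)^{1/2}dr/r$ on $[s,t]$, and put
$$
A:=\max_{S}\max_{k,l\in S}\,2^{-|S|}\int\Big(|S|\,\|M_S^{kl}\|^2+r\|\nabla M^{kl}_S\|^2\Big)d\nu<\infty .
$$
Note that the integrand equals $\sum_{i\in S}[M_S^{kl}]_i^2$. We will show that $A\le12$.

Fix $S$ and $k,l\in S$, and write $M:=M^{kl}_S$, $p:=|S|$. We integrate \eqref{princ} against $\nu$. The terms on its right-hand side contribute as follows.

\smallskip

$1^\circ$) The first term gives at most $\frac32\eps\,2^pA$.

\smallskip

$2^\circ$) Since $\int\|M^{kl}_{S\cup j}\|^2d\nu\le2^{p+1}A/p$, the second term gives at most $\eps\,2^pA$.

\smallskip

$3^\circ$) In the $j$-th summands of $\langle M,g\rangle$, we may replace $M^{kl}$, $M^{jl}$, $M^{kj}$ by $M^{kl}_{S\cup j}$, $M^{jl}_{S\cup j}$, $M^{kj}_{S\cup j}$, because the other factors depend only on the variables in $S\cup j$. All three occur in the definition of $A$. By \eqref{bil} with $i=k$, the Cauchy--Schwarz inequality and \eqref{q}, the first sum in $g$ gives at most
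$$
2\eps\sum_jw_{kj}\Big(1+\frac{q_j}{q_k}\Big)(2^pA)^{\frac12}(2^{p+1}A)^{\frac12}\le6\sqrt2\,\eps\,2^pA .
$$
After transposition, \eqref{bil} with $i=l$ gives the same bound for the second sum.

\smallskip

On the left-hand side we integrate by parts in $r$. Since $\frac52+12\sqrt2<20$, we arrive at
\begin{equation}
\label{en}
\frac12\Big(\frac st\Big)^{\frac12}\|M(t)\|^2+\int\Big(\frac14\|M\|^2+r\|\nabla M\|^2\Big)d\nu\le2^pR,\qquad R:=\frac12+20\eps A .
\end{equation}

To recover the factor $p$ in front of $\|M\|^2$, we apply \eqref{poinc} for each $i\in S\setminus\{k,l\}$:
$$
p\|M\|^2+r\|\nabla M\|^2\le2\|M\|^2+3r\|\nabla M\|^2+\sum_{i\in S\setminus\{k,l\}}\|M^{kl}_{S\setminus i}\|^2 .
$$
The last sum is empty if $p=1$. Otherwise it has at most $p-1$ terms, and the integral of each is at most $2^{p-1}A/(p-1)$. By \eqref{en}, the integral of the left-hand side is therefore at most $8\cdot2^pR+2^{p-1}A$. Taking the maximum over $S,k,l$, we get $A\le8R+A/2$, that is, $A\le8+320\eps A$. By \eqref{cond}, $A\le12$ and $R\le1$.

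Now \eqref{en} with $l=k$ and $S=\{k\}$ gives $\|M(t)\|\le2(t/s)^{1/4}$. Hence
$$
\E|V^k(t)|^2=q_k^2\langle{\rm tr}\,M(t),1\rangle\le2\sqrt d\,q_k^2\,(t/s)^{\frac14}.
$$
Finally, fix $j$ and let $v$ be one of the $d$ coordinate vectors of the $j$-th particle. Since $G_{jj}\ge1$ and $wG=2(G-I)$, the numbers $q_k:=G_{kj}+\eta$, $\eta>0$, satisfy \eqref{q}. We sum over these $v$ and let $\eta\downarrow0$. The lemma follows, because $2d^{3/2}\le4d^2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

For a measurable process $\beta$ define the norm
$$
\mathcal N_t(\beta):=\int_0^t\Big(\frac tr\Big)^{\frac18}\big(\E|\beta(r)|^2\big)^{\frac12}dr .
$$
It increases with $t$ and dominates $\E\int_0^t|\beta|dr$. We write $f(X)$ for the process $r\mapsto f(r,X(r))$. In the next two lemmas the initial value $\xi$ is independent of $W$ and may be random.

\begin{lemma}
\label{lem1}
Let $X$, $X_n$ solve regular systems of $N$ particles started at $\xi$, and let $j\ne i$.

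{\rm(a)} If $f\in\F_{4\delta}$, then $\mathcal N_t\big(f(X^i-X^j)\big)\le C\sqrt t$ for $t\le T$, with an absolute constant $C$.

{\rm(b)} If $f_n\in\F_{4\delta}$ and $f_n\to0$ in $L^2_{\loc}$, then $\mathcal N_T\big(f_n(X^i_n-X^j_n)\big)\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem1}]
With $I_m:=[2^{-m-1}t,2^{-m}t]$, the Cauchy--Schwarz inequality gives
$$
\mathcal N_t(\beta)\le\sqrt t\sum_{m\ge0}2^{-\frac{3m}8}\Big(\int_{I_m}\E|\beta(r)|^2dr\Big)^{\frac12}.
$$
We condition on $\xi$, translate, and apply \eqref{A12}. Every integral in the series is then bounded by $C$, which proves (a). In (b), for each value of $\xi$ and each $m$, the middle term of \eqref{A12} tends to $0$: on bounded sets by assumption, while \eqref{uloc} controls the Gaussian tails. The Dominated Convergence Theorem, in $\xi$ and in $m$, completes the proof.
\end{proof}

\begin{lemma}
\label{lem2}
Let $X$, $Y$ solve regular systems with drifts $B$, $\tilde B$, with the same $W$ and $\xi$. Then
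$$
\max_k\E|X^k(t)-Y^k(t)|\le4d\,\max_j\mathcal N_t\big((B^j-\tilde B^j)(Y)\big),\qquad t\le T .
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem2}]
Let $\phi$ be the flow of the first system. After subtracting $\sqrt2W$, both systems are ordinary differential equations for each Brownian path. Differentiating $\phi_{r,t}(Y(r))$ in $r$, we obtain the Alekseev--Gr\"obner formula
$$
Y^k(t)-X^k(t)=\sum_{j=1}^N\int_0^t\nabla_j\phi^k_{r,t}(Y(r))\,(B^j-\tilde B^j)(r,Y(r))\,dr .
$$
Lemma A2 holds conditionally on $\xi$, and hence unconditionally. It remains to use the Cauchy--Schwarz inequality and $\sum_jG_{kj}\le2$.
\end{proof}

\noindent\textbf{Proof of (\textit{i}).} We may assume that $x=0$. Take any $K_{n,ij}\in\F_\delta\cap C_b^\infty$ converging to $K_{ij}$ in $L^2_{\loc}$. Let $B_n$ and $X_n$ be the corresponding drifts and strong solutions. By Lemmas \ref{lem2} and \ref{lem1}(b),
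$$
\sup_{t\le T}\E|X_n(t)-X_m(t)|\to0\qquad\text{as }n,m\to\infty .
$$
We claim that $B_n(X_n)$ is a Cauchy sequence in $L^1:=L^1(\Omega\times[0,T])$. Indeed,
$$
B_n(X_n)-B_m(X_m)=(B_n-B_l)(X_n)+\big(B_l(X_n)-B_l(X_m)\big)+(B_l-B_m)(X_m).
$$
By Lemma \ref{lem1}(b), the first and the third terms are small in $L^1$ if $l,m,n$ are large. For fixed $l$ the second term tends to $0$, since $B_l$ is Lipschitz.

Let $\beta$ be the limit, and put $X(t):=-\int_0^t\beta\,dr+\sqrt2W(t)$. Then $\E\sup_t|X_n(t)-X(t)|\to0$, so $X$ is adapted to the filtration of $W$. Again by Lemma \ref{lem1}(b),
$$
\|B_l(X)-\beta\|_{L^1}=\lim_n\|(B_l-B_n)(X_n)\|_{L^1}\to0\qquad\text{as }l\to\infty .
$$
By \eqref{A11}, the densities of $X_n(r)$ with respect to $\gamma_rdx$ are bounded in $L^2(\gamma_rdx)$. So $X(r)$ has a density for each $r>0$. A subsequence of $B_l$ converges to $B$ a.e., and therefore $\beta=B(X)$. Thus $X$ is a strong solution. By \eqref{A12}, $\sup_n\E\int_s^T|B_n(X_n)|^2dr<\infty$ for $s>0$, and Fatou's Lemma gives \eqref{E}.

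\medskip

\noindent\textbf{Proof of (\textit{iii}).} By interlacing two approximating sequences, we see that $X$ does not depend on the approximation. This is (\textit{iii}) for smooth kernels and $x_n=x$. A diagonal argument removes the smoothness assumption. The case $x_n\to x$ reduces to $x_n=x=0$ by translating the kernels, since translations are continuous in $L^2_{\loc}$.

\medskip

\noindent\textbf{Proof of (\textit{ii}).} Let $(\tilde X,\tilde W)$ be a weak solution satisfying \eqref{E}. Fix $s\in]0,T[$, and let $\pi_s$ be the law of $\tilde X(s)$. For a vector field $A\in C_b^\infty$, let $\mathbb Q^A$ be the law on $C([s,T],\R^{dN})$ of the solution with drift $A$ in place of $B$ and initial law $\pi_s$ at time $s$.

Given $\eta>0$, define $\hat X$ as follows. It equals $\tilde X$ until $\int_s^t|B-A|^2(\tilde X)dr$ reaches $\eta$, and afterwards it solves the equation with drift $A$ and noise $\tilde W$. By Girsanov's theorem, the law of $\hat X$ is equivalent to $\mathbb Q^A$, and their total variation distance is at most $(e^{\eta/2}-1)^{1/2}$. Moreover,
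$$
\hat X=\tilde X\quad\text{on the event}\quad\Big\{\int_s^T|B-A|^2(\tilde X)dr<\eta\Big\}.
$$
We use this construction twice.

\smallskip

$(\mathbf a)$ Take $A=0$ and let $\eta\uparrow\infty$. By \eqref{E}, the law of $\tilde X$ on $[s,T]$ is absolutely continuous with respect to the Wiener measure $\mathbb Q^0$. Since $s$ is arbitrary, $\pi_s$ has a density for every $s>0$.

\smallskip

$(\mathbf b)$ Choose the regular approximations so that $\sum_n|B_n-B|^2\in L^1_{\loc}$. By Fubini's theorem, this function is a.s.\,integrable along the Brownian path started at time $s$ from a.e.\,point. By $(\mathbf a)$, $\int_s^T|B_n-B|^2(\tilde X)dr\to0$ a.s. We take $A=B_n$, let $n\to\infty$ and then $\eta\downarrow0$. It follows that $\mathbb Q^{B_n}$ converges in total variation to the law of $\tilde X$ on $[s,T]$.

\smallskip

Let $\mathbb P_{s,y}$ be the law of the solution from (\textit{i}) with initial point $y$ and kernels $K_{ij}(s+\cdot,\cdot)$. By $(\mathbf b)$ and (\textit{iii}), the law of $\tilde X(s+\cdot)$ on $[0,T-s]$ is $\int\mathbb P_{s,y}\pi_s(dy)$. As $s\downarrow0$, the measure $\pi_s$ concentrates at $x$. By (\textit{iii}), $\mathbb P_{s,y}\to\mathbb P_{0,x}$ weakly as $(s,y)\to(0,x)$. Hence $\tilde X$ and $X$ have the same law.

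The equation expresses the noise as a measurable functional of the solution. So the pairs $(\tilde X,\tilde W)$ and $(X,W)$ also have the same law, cf.\,\cite{C}. Since $X=F(W)$ for a measurable map $F$, we conclude that $\tilde X=F(\tilde W)$ a.s. \qed

\section{Proof of Theorem \ref{thm2}}

For $x\ne0$ put
$$
\ell:=\frac{|x|}{\sqrt d},\qquad y:=\frac{(x_1,x_2)}\ell\in\R^2,\qquad U(y):=4\sum_{a=1}^4\sin(\omega e_a\cdot y)\,e_a^\perp .
$$
Then $b=-U(y)/\ell$ and $|y|\le\sqrt d$. Since $\sum_ae_a^\perp\otimes e_a^\perp=2I$, we have $|U|^2\le128$. This is the asserted bound on $b$, and Hardy's inequality gives the value of $\delta$.

We take $d_0$ so large that $12\sqrt d\le d-3$ for $d\ge d_0$. Then $L:=\Delta-b\cdot\nabla$ satisfies, for $x\ne0$,
\begin{equation}
\label{radial}
L|x|^{-1}\le0,\qquad L|x|^2\le4d,\qquad L|x|^p\ge p|x|^{p-2}\quad(0<p\le2).
\end{equation}
The drift is smooth outside of the origin. By \eqref{radial}, the solution started at $x\ne0$ exists for all times, never reaches $0$, and satisfies
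\begin{equation}
\label{occ}
\E|X(t)|^2\le|x|^2+4dt,\qquad\E\int_0^t|X(r)|^{p-2}dr\le\frac1p(|x|^2+4dt)^{\frac p2}.
\end{equation}

The field $b$ takes values in the plane $\R^2$, so the linearized flow preserves this plane. The generator of the solution together with a tangent vector $v\in\R^2$ is
$$
\mathcal A:=L-\big((\nabla b)v\big)\cdot\nabla_v .
$$
The next lemma says that tangent vectors grow faster than $|X|^2$.

\begin{lemma}
\label{lem3}
One can choose $\omega$ and $d_0$ so that, for $d\ge d_0$, there is a smooth function $\chi$ on $\{x\ne0,\,v\ne0\}$, homogeneous of degree $0$ in each of $x$ and $v$, for which
$$
\ell^2\mathcal A\Phi\ge1,\qquad\Phi:=\log|v|-2\log|x|+\chi .
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem3}]
Put $P:=I-y\otimes y/d$. The Jacobi matrix of $y$ in $(x_1,x_2)$ is $P/\ell$, and the gradient of $\ell$ in these variables is $y/d$. Also, $\nabla y_a\cdot\nabla y_b=P_{ab}/\ell^2$ and $\Delta y=-(1-\frac1d)y/\ell^2$. Hence, on functions of $(y,v)$,
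$$
\ell^2\mathcal A=P\cdot\nabla_y^2+\Big(PU-\big(1-\tfrac1d\big)y\Big)\cdot\nabla_y+\Big((\nabla U)Pv-\frac{y\cdot v}dU\Big)\cdot\nabla_v,
$$
and
\begin{equation}
\label{logx}
\ell^2\mathcal A\log|x|=1+\frac{U\cdot y-2}d .
\end{equation}
We first work with the limit of $\ell^2\mathcal A$ as $d\to\infty$, namely
$$
\mathcal A_0:=\Delta_y+(U-y)\cdot\nabla_y+4\omega\sum_a\cos(\omega e_a\cdot y)D_a,\qquad D_a:=(e_a\cdot v)\,e_a^\perp\cdot\nabla_v .
$$

$(\mathbf a)$ Let $f:=\log|v|$. The flow of $D_a$ is $v\mapsto v+\tau(e_a\cdot v)e_a^\perp$. Differentiating $f$ twice along it, we get
$$
D_a^2f=\cos^2\alpha_a\cos2\alpha_a=\tfrac14+\tfrac12\cos2\alpha_a+\tfrac14\cos4\alpha_a,
$$
where $\alpha_a$ is the angle from $e_a$ to $v$. Consecutive angles differ by $\pi/4$, so $\sum_aD_a^2f=1$.

\smallskip

$(\mathbf b)$ Put $\chi_1:=\frac4\omega\sum_a\cos(\omega e_a\cdot y)D_af$. Then $\Delta_y\chi_1=-\mathcal A_0f$, and so
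\begin{align*}
\mathcal A_0(f+\chi_1-|y|^2)={}&16\sum_{a,c}\cos(\omega e_a\cdot y)\cos(\omega e_c\cdot y)D_cD_af\\
&-4\sum_a\big((U-y)\cdot e_a\big)\sin(\omega e_a\cdot y)D_af-4+2|y|^2-2U\cdot y .
\end{align*}
We expand the right-hand side in exponentials. The vectors $e_a$ are pairwise non-collinear, and $e_a^\perp\cdot e_a=0$. Hence the non-oscillating part is $8\sum_aD_a^2f-4+2|y|^2$. By $(\mathbf a)$,
$$
\mathcal A_0(f+\chi_1-|y|^2)=4+2|y|^2+g,\qquad g=\sum_{\theta\in\Theta}g_\theta(y,v)e^{i\omega\theta\cdot y}.
$$
Here $\Theta\subset\R^2\setminus\{0\}$ is finite, and the $g_\theta$ are affine in $y$, smooth and homogeneous of degree $0$ in $v$. Neither $\Theta$ nor $g_\theta$ depends on $\omega$.

\smallskip

$(\mathbf c)$ Define the real function $\chi_2:=\omega^{-2}\sum_\theta|\theta|^{-2}g_\theta e^{i\omega\theta\cdot y}$. When both derivatives in $\Delta_y$ fall on the exponentials, we get $-g$. Every other term of $\mathcal A_0\chi_2$ gains at most one factor $\omega$. Thus
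$$
|\mathcal A_0\chi_2+g|\le C\omega^{-1}(1+|y|^2),\qquad\omega\ge1 .
$$
We fix $\omega\ge1$ with $C\omega^{-1}\le\frac12$, and put $\chi:=\chi_1+\chi_2-|y|^2$. Then
$$
\mathcal A_0(f+\chi)\ge\tfrac72+\tfrac32|y|^2 .
$$

$(\mathbf d)$ The quantities $|\nabla_y\chi|$, $|\nabla_y^2\chi|$ and $|v||\nabla_v(f+\chi)|$ are at most $C(1+|y|)$, with $C$ independent of $d$. Since $|y|\le\sqrt d$,
$$
|(\ell^2\mathcal A-\mathcal A_0)(f+\chi)|\le C\frac{(1+|y|)^3}d\le C\frac{1+|y|^2}{\sqrt d}.
$$
Together with \eqref{logx}, this gives $\ell^2\mathcal A\Phi\ge(\frac32-Cd^{-1/2})(1+|y|^2)$. The right-hand side is at least $1$ if $d_0$ is large.
\end{proof}

From now on $d\ge d_0$ is fixed, and constants may depend on it.

\begin{lemma}
\label{lem4}
Let $X_n$, $X_n'$ be the solutions started at $x_n:=(\frac1n,0,\dots,0)$ and $2x_n$, with the same $W$. There is $p\in]0,1[$ such that
$$
\sup_n\E\frac{|X_n(1)|^{2p}}{|X_n'(1)-X_n(1)|^p}<\infty .
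$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem4}]
The difference $Z_n:=X'_n-X_n$ stays in $\R^2$. It never vanishes, since both solutions avoid the origin and $b$ is locally Lipschitz elsewhere. The generator of $(X_n,Z_n)$ is
$$
\mathcal A_2:=L-\big(b(x+z)-b(x)\big)\cdot\nabla_z .
$$
Let $\Phi=\Phi(x,z)$ be the function from Lemma \ref{lem3}. By homogeneity, $|\nabla_x\Phi|\le C/|x|$, $|\nabla_z\Phi|\le C/|z|$, and
$$
|b(x+z)-b(x)-\nabla b(x)z|\le C|z|^2|x|^{-3}\qquad\text{for }|z|\le|x|/2 .
$$
So there is $\eta\in]0,\frac14[$ such that $\ell^2\mathcal A_2\Phi\ge\frac12$ for $0<|z|\le2\eta|x|$. In this region, for small $p>0$,
$$
\mathcal A_2e^{-p\Phi}=pe^{-p\Phi}\big(p|\nabla_x\Phi|^2-\mathcal A_2\Phi\big)\le0 .
$$
Take a smooth $\zeta\ge0$ equal to $1$ on $[0,\eta]$ and to $0$ on $[2\eta,\infty[$, and put $H:=\zeta(|z|/|x|)e^{-p\Phi}$. This function is homogeneous of degree $p$ in $(x,z)$, and $\mathcal A_2H\le0$ unless $\eta\le|z|/|x|\le2\eta$. Consequently, $\mathcal A_2H\le C|x|^{p-2}$.

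At the initial point $H=0$. It\^o's formula, localization, Fatou's Lemma and \eqref{occ} give $\E H(X_n(1),Z_n(1))\le C$. Since $\chi$ is bounded,
$$
|x|^{2p}|z|^{-p}\le CH(x,z)+\eta^{-p}|x|^p,
$$
and the lemma follows.
\end{proof}

We can now finish the proof of Theorem \ref{thm2}. By \eqref{occ} with $p=\frac12$, the expectations of $\int_0^t|X_n|^{-3/2}dr$ and of $\int_0^t|b(X_n)|^{3/2}dr$ are bounded in $n$, and likewise for $X_n'$. Hence the laws of $(X_n,X'_n,W)$ are tight. Passing to a subsequence and using the Skorokhod representation, we may assume that these triples converge a.s., locally uniformly, to some $(X,X',W)$. The last component is a Brownian motion in the filtration of the triple.

The drift is continuous outside of the origin. The ball $|x|\le\rho$ contributes at most $C\sqrt\rho$ to $\E\int_0^t|b(X_n)|dr$, uniformly in $n$, and by Fatou's Lemma also in the limit. The same holds for $X_n'$. So we can pass to the limit in both equations, and $X$, $X'$ solve \eqref{I} with $x=0$.

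In Appendix A we show that every weak solution started at $0$ avoids $0$ for all $t>0$, and that its law is unique. This gives (\textit{i}). In particular, $X(1)\ne0$ a.s., so Lemma \ref{lem4} and Fatou's Lemma give $X'(1)\ne X(1)$ a.s. This is (\textit{ii}). Suppose that there is a strong solution $F(W)$. By (\textit{i}), and since the noise is a functional of the solution, both $(X,W)$ and $(X',W)$ have the law of $(F(W),W)$. Then $X=F(W)=X'$, which contradicts (\textit{ii}). This proves (\textit{iii}). \qed

\section{Proof of Theorem \ref{thm3}}

By Jensen's inequality, $K*\mu\in\F_\delta$ for every measurable family of probability measures $\mu(t)$. Fix $K_n\in\F_\delta\cap C_b^\infty$ converging to $K$ in $L^2_{\loc}$, and let $X_n$ solve the mean-field system with kernel $K_n$. By Theorem \ref{thm1}(\textit{iii}), $\E\sup_t|X_n(t)-X(t)|\to0$ for each $N$. (Here and below we condition on the initial values. Lemma \ref{lem1}(a) provides the bound needed for the Dominated Convergence Theorem.)

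\smallskip

$(\mathbf a)$ Let $u\in\F_\delta\cap C_b^\infty$. Let $Y^i$ solve \eqref{I} with drift $u$ and data $(\xi^i,W^i)$, and let $\mu(t)$ be the law of $Y^i(t)$. Then
\begin{equation}
\label{mf}
\E|X_n^i(t)-Y^i(t)|\le Cd\sqrt{t/N}+4d\,\mathcal N_t\big((K_n*\mu-u)(Y^1)\big).
\end{equation}
Indeed, $Y=(Y^1,\dots,Y^N)$ solves the regular system with $w_{i0}=1$, $K_{i0}=u$. The $i$-th component of the difference of the two drifts at $Y$ is $\beta^i+(K_n*\mu-u)(Y^i)$, where
$$
\beta^i:=\frac1N\sum_{j\ne i}\big(K_n(Y^i-Y^j)-(K_n*\mu)(Y^i)\big)-\frac1N(K_n*\mu)(Y^i).
$$
Given $Y^i(r)$, the terms of the sum are independent and centred. Hence $\E|\beta^i|^2\le\frac1N\E|K_n(Y^1-Y^2)|^2$ at each time. Lemmas \ref{lem2} and \ref{lem1}(a) now give \eqref{mf}.

\smallskip

$(\mathbf b)$ Suppose that $Y_n(t)\to Y(t)$ in probability for each $t\le T$. Then their laws satisfy $K_n*\mu_n\to K*\mu$ in $L^2_{\loc}$, where we set these fields equal to zero for $t>T$. Indeed, for every ball $Q$,
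$$
\|K_n(t)*\mu_n(t)-K(t)*\mu(t)\|_{L^2(Q)}\le\E\|K_n(t,\cdot-Y_n(t))-K(t,\cdot-Y(t))\|_{L^2(Q)}.
$$
The norm under the expectation is bounded by \eqref{uloc}, and it tends to $0$ in measure on $\Omega\times[0,T]$.

\smallskip

$(\mathbf c)$ \emph{Existence.} Equation \eqref{MV} with kernel $K_n$ has a strong solution $Y_n^i$ \cite{Sz}. Its drift $u_n=K_n*\mu_n$ is in $C_b^\infty$, the time derivatives being computed by It\^o's formula. For $u=u_n$ the last term in \eqref{mf} vanishes, so
$$
\limsup_{n,m\to\infty}\E|Y_n^1(t)-Y_m^1(t)|\le2Cd\sqrt{t/N}\qquad\text{for every }N .
$$
Thus $Y^1_n(t)$ converges in probability. Let $\mu(t)$ be the law of the limit. By $(\mathbf b)$, $u_n\to K*\mu$ in $L^2_{\loc}$. By Theorem \ref{thm1} with $N=1$, the limit is the strong solution of \eqref{I} with drift $K*\mu$. It therefore solves \eqref{MV} and satisfies \eqref{E}.

\smallskip

$(\mathbf d)$ \emph{The rate and uniqueness.} Consider any weak solution of \eqref{MV} satisfying \eqref{E}, with laws $\mu(t)$. By Theorem \ref{thm1}(\textit{ii}), it is the strong solution of \eqref{I} with drift $u:=K*\mu$. Let $Y^i$ be its copies with data $(\xi^i,W^i)$. Take $u_n\in\F_\delta\cap C_b^\infty$ converging to $u$ in $L^2_{\loc}$, and let $Y^i_n$, with laws $\mu_n$, solve \eqref{I} with drift $u_n$. Then $Y_n^i\to Y^i$ by Theorem \ref{thm1}(\textit{iii}). By $(\mathbf b)$, the fields $K_n*\mu_n-u_n\in\F_{4\delta}$ tend to $0$ in $L^2_{\loc}$. By Lemma \ref{lem1}(b), we can pass to the limit in \eqref{mf} with $u=u_n$, which gives
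$$
\E|X^i(t)-Y^i(t)|\le Cd\sqrt{t/N}.
$$
In particular, $Y^1(t)$ is the limit of $X^1(t)$ as $N\to\infty$. Hence the solution is unique. \qed

\appendix

\section{}

We prove the two facts about the drift \eqref{example} that were used in Section 3. Let $X$ be any weak solution of \eqref{I} with $X(0)=0$.

\smallskip

1) $X(t)\ne0$ for all $t>0$, a.s.

Indeed, the first coordinate of $X$ is a continuous semimartingale with quadratic variation $2t$. By the occupation times formula it spends zero time at $0$. So there are arbitrarily small rational $s>0$ with $X(s)\ne0$. By the first inequality in \eqref{radial}, $X$ does not reach the origin after any such $s$.

\smallskip

2) The law of $X$ is unique.

Let $\sigma_n$ be the first time at which $|X|=2^n$, $n\in\mathbb Z$. It is finite a.s.\,by the last inequality in \eqref{radial} with $p=2$. By 1), $\sigma_n\to0$ as $n\to-\infty$. After $\sigma_n$ the process solves an equation with locally Lipschitz drift, so the law of $X(\sigma_n+\cdot)$ is determined by the law of $X(\sigma_n)$. Since $b$ is homogeneous of degree $-1$, the sequence $2^{-n}X(\sigma_n)$ is a Markov chain on the unit sphere. Its transition kernel $\Pi$ depends neither on $n$ nor on the solution.

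For continuous $\psi\ge0$, the function $x\mapsto\E_x\psi(X(\sigma_1))$ is a non-negative solution of $Lu=0$ in $\{0<|x|<2\}$. By the Harnack inequality, $\Pi(x,\cdot)\ge c\,\Pi(x',\cdot)$ for all unit vectors $x,x'$, with $c>0$. So $\Pi$ contracts the total variation distance by the factor $1-c$. For two solutions, the distance between the laws of $X(\sigma_n)$ is therefore at most $(1-c)^m$ for every $m$, that is, zero. Hence the law of $X(\sigma_n+\cdot)$ is the same for all solutions. It remains to let $n\to-\infty$.

\end{document}
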